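# The cubic Dirac operator of a graded color Lie algebra: a four-term proof of the square formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt and Wernli proved invariance properties and Parthasarathy-type square formulas for the cubic and relative cubic Dirac operators of a $\mathbb Z$-graded quadratic color Lie algebra. We give a short proof in the same generality. Wick's formula writes the square of the normally ordered operator as four terms. The first two add up to the Casimir element, the third is the Kac–Peterson cocycle, and the fourth is the constant. The remaining assertions follow by taking commutators. The finite-dimensional theorem is not used.

## 1. Introduction

**Known results.** The square formula for finite-dimensional quadratic Lie algebras is due to Kostant [Ko] and Alekseev–Meinrenken [AM]; Prudhon [Pr] gave a short proof. Kang–Chen [KC] extended it to finite-dimensional superalgebras, and Meyer [Mey] to finite-dimensional color Lie algebras. For affine algebras it goes back to Kac–Todorov [KT]; see also [Mi, KMP]. Meinrenken [Mei] proved it for $\mathbb Z$-graded Lie algebras with finite-dimensional components. The most general version I know is the color analogue of Meinrenken's theorem, which is the main result of Schmidt and Wernli [SW, §§3.1, 3.4, 3.5].

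The proof in [SW] follows the approach of [Mei]. It identifies the completed exterior square with an orthogonal Lie algebra and computes the failure of normal ordering to be equivariant, separately for the Clifford algebra and the enveloping algebra. It then finds the Lie derivative of the cubic term, and from this the square of the cubic term up to a constant. The constant is imported from the finite-dimensional theorem. A further contraction and projection argument gives the square of the whole operator.

**What is new.** The theorem is that of [SW]; the contribution here is the proof. We reverse the logical order and compute the square first, by one application of Wick's formula.

- No orthogonal Lie algebra, equivariance formula for a quantization map, or finite-dimensional square formula is needed.
- The trace defining the Kac–Peterson cocycle and the constant with its factor $1/24$ are two terms of the same expansion.
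- The Lie derivatives of the Dirac and Casimir elements, and the cocycle identity, are formal consequences of the square formula.

We contract the left factor of a product from the right and the right factor from the left. With this convention Wick's formula contains no color signs.

The tools are classical. Wick's theorem is from [Wi]. Its exponential form for finite-dimensional Clifford algebras is used in [AM], and direct normal-ordering computations are customary for loop algebras [KT, Mi, KMP]. The passage to the relative operator is the usual anticommutation argument [HP, Pr, Mei, SW].

We use two standard facts that are needed even to state the theorem: the Poincaré–Birkhoff–Witt theorem with its Clifford analogue, and the duality of exterior powers. We do not treat the Chern–Weil interpretation or the applications to modules in [SW].

## 2. Definitions and statement

### The Lie algebra

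Let $\Gamma$ be an abelian group, and let $\varepsilon:\Gamma\times\Gamma\to\mathbb C^\times$ be bimultiplicative with $\varepsilon(\alpha,\beta)\varepsilon(\beta,\alpha)=1$. All spaces are graded by *degree* in $\mathbb Z$ and *color* in $\Gamma$; the pair is the *bidegree*. Elements in formulas are homogeneous, and $\varepsilon(x,y)$ is evaluated on their colors.

Let $\mathfrak g=\bigoplus_{n\in\mathbb Z}\mathfrak g_n$, with $\dim\mathfrak g_n<\infty$, be a graded color Lie algebra:
$$[x,y]=-\varepsilon(x,y)[y,x],\qquad [[x,y],z]=[x,[y,z]]-\varepsilon(x,y)[y,[x,z]].$$
Let $B$ be a nondegenerate bilinear form that pairs only opposite bidegrees and satisfies
$$B(x,y)=\varepsilon(x,y)B(y,x),\qquad B([x,y],z)=B(x,[y,z]).$$

Choose homogeneous bases with $B(e_a,e^b)=\delta_{ab}$. Put $n_a=\deg e_a$ and $\varepsilon_a=\varepsilon(e_a,e_a)=\varepsilon(e^a,e_a)=\pm1$. Then
$$x=\sum_aB(x,e^a)e_a=\sum_a e^aB(e_a,x),\tag{1}$$
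$$\sum_{n_a=n}\varepsilon_a\,e_a\otimes e^a=\sum_{n_a=-n}e^a\otimes e_a.\tag{2}$$
Indeed, both sides of (2) give the identity of $\mathfrak g_n$ under $y\otimes z\mapsto yB(z,\cdot)$. The color trace of a finite-rank operator is $\operatorname{tr}_\varepsilon T=\sum_aB(e^a,Te_a)$.

Let $\pi_\pm$ be the projections onto $\mathfrak g_+=\bigoplus_{n>0}\mathfrak g_n$ and $\mathfrak g_-=\bigoplus_{n\le0}\mathfrak g_n$. The *Kac–Peterson form* is
$$\psi(x,y)=\tfrac12t(x,y)-\tfrac12\varepsilon(x,y)t(y,x),\qquad t(x,y)=\operatorname{tr}_\varepsilon(\operatorname{ad}_x\pi_-\operatorname{ad}_y\pi_+).$$
It pairs only opposite bidegrees. Hence $\psi(x,y)=B(\Psi x,y)$ for a grading-preserving map $\Psi:\mathfrak g\to\mathfrak g$.

### Two associative algebras

Our associative algebras also carry a parity $p$. Commutators, centrality and derivations refer to the factor
$$\chi(f,g)=(-1)^{p(f)p(g)}\varepsilon(f,g),\qquad [f,g]=fg-\chi(f,g)gf.$$

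The quantum Weil algebra $W=U(\mathfrak g)\otimes\mathrm{Cl}(\mathfrak g)$ has even generators $u(x)$ and odd generators $\theta(x)$. They are linear in $x$, have the bidegree of $x$, and satisfy
$$[u(x),u(y)]=u([x,y]),\qquad [u(x),\theta(y)]=0,\qquad[\theta(x),\theta(y)]=2B(x,y).$$
The algebra $E=U(\mathfrak g)\otimes\bigwedge\mathfrak g$ is defined in the same way, with *central* odd generators $\xi(x)$ in place of $\theta(x)$.

On either algebra, the contraction $\iota_x$ is the odd derivation that kills $u(y)$ and sends $\theta(y)$, or $\xi(y)$, to $B(x,y)$. On $W$ it equals $\frac12[\theta(x),\cdot\,]$. The Lie derivative $L_x$ is the even derivation of $W$ given by $u(y)\mapsto u([x,y])$ and $\theta(y)\mapsto\theta([x,y])$. We abbreviate $u^a=u(e^a)$, $\xi_a=\xi(e_a)$, $\iota_a=\iota_{e_a}$, and so on.

By the PBW theorem and its Clifford analogue [Sch, CK], the associated graded algebras of $U(\mathfrak g)$ and $\mathrm{Cl}(\mathfrak g)$ are the color symmetric and exterior algebras. Thus multiplication gives $W\cong W_-\otimes W_+$ and $E\cong E_-\otimes E_+$, where the factors are generated by $\mathfrak g_\pm$.

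Let $q$ send $\xi(x_1)\cdots\xi(x_k)$ to the $\varepsilon$-antisymmetrized average of $\theta(x_1)\cdots\theta(x_k)$. *Normal ordering* is the linear map
$$\hat q:E\to W,\qquad \hat q(vf_-f_+)=v\,q(f_-)\,q(f_+)\qquad\big(v\in U(\mathfrak g),\ f_\pm\in\textstyle\bigwedge\mathfrak g_\pm\big).$$
It is bijective because it is the identity on leading terms.

### Completions

In $W$ or $E$, let $I_N$ be the left ideal generated by all elements of degree at least $N$. Complete each bidegree with respect to the $I_N$, and call the direct sums of the results $\widehat W$ and $\widehat E$. The decompositions above give
$$I_N=W_-(W_+)_{\ge N},\qquad\text{respectively}\qquad I_N=E_-(E_+)_{\ge N}.$$
So $\widehat W$ is the completion used in [SW], and $\hat q$ extends to a bijection $\widehat E\to\widehat W$.

Since $fI_N\subset I_N$ and $I_Nf\subset I_{N+\deg f}$, multiplication extends by continuity. So do homogeneous derivations, by the Leibniz rule. A series of fixed bidegree whose terms tend to zero converges and may be rearranged freely.

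A monomial of degree $n$ lies in $I_{N-|n|}$ if it ends with a factor of degree $\ge N$ or begins with one of degree $\le-N$. In $E$ it is therefore enough that it contain some $\xi(x)$ with $|\deg x|\ge N$, since $\xi(x)$ is central. This gives the convergence of all the explicit series below.

### The theorem

The map $f\mapsto\iota_{x_1}\cdots\iota_{x_k}f$ identifies bidegree-zero elements of the completed $k$-th exterior power with $\varepsilon$-alternating $k$-linear forms of bidegree zero. This is the duality of exterior powers [Mey, §2.2], applied to the finite-dimensional spaces $\bigoplus_{|n|\le N}\mathfrak g_n$. So there are unique cubic and quadratic elements $\phi$ and $\psi^\sharp$ with
$$\iota_x\iota_y\phi=\tfrac12\xi([x,y]),\qquad \iota_x\psi^\sharp=\xi(\Psi x).$$
These are the elements so named in [SW]. Define
$$\mathcal D=\sum_au^a\xi_a+\phi\in\widehat E,\qquad D'=\hat q(\mathcal D)\in\widehat W,$$
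$$\Omega'=\sum_{n_a=0}u^au_a+2\sum_{n_a>0}u^au_a,\qquad C_{\mathfrak g}=\frac1{24}\operatorname{tr}_\varepsilon\Big(\sum_{n_b=0}\operatorname{ad}_{e^b}\operatorname{ad}_{e_b}\Big|_{\mathfrak g_0}\Big).$$
By (2), $\Omega'$ is the normally ordered form of the Casimir sum $\sum_ae^ae_a$.

**Theorem.**

**(a)** $(D')^2=\Omega'+\hat q(\psi^\sharp)+C_{\mathfrak g}$.

**(b)** For $x\in\mathfrak g$, we have $L_xD'=\theta(\Psi x)$ and $L_x\Omega'=2u(\Psi x)$. The form $\psi$ is a $2$-cocycle.

**(c)** Let $\rho\in\mathfrak g$ have bidegree zero, and put $D=D'+\theta(\rho)$ and $\Omega=\Omega'+2u(\rho)$. The following are equivalent:

1. $\psi(x,y)=B(\rho,[x,y])$ for all $x,y$.
2. $L_xD=0$ for all $x$.
3. $\Omega$ is central.

If they hold, then
$$D^2=\Omega+C_{\mathfrak g}+B(\rho,\rho),$$
and $[D,\cdot\,]$ is a differential on $\widehat W$.

**(d)** Let $\mathfrak l\subset\mathfrak g$ be a graded subalgebra on which $B$ is nondegenerate. Take the basis adapted to $\mathfrak g=\mathfrak l\oplus\mathfrak s$, where $\mathfrak s=\mathfrak l^\perp$. Suppose that $\rho$ and $\rho_{\mathfrak l}$ satisfy the conditions in (c) for $\mathfrak g$ and $\mathfrak l$ respectively. For $x\in\mathfrak l$ put
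$$\gamma(x)=\tfrac14\,\hat q\Big(\sum_{e_a\in\mathfrak s}\xi([x,e^a])\,\xi_a\Big)+B(x,\rho-\rho_{\mathfrak l}).$$
Then $j(\theta(x))=\theta(x)$ and $j(u(x))=u(x)+\gamma(x)$ define a continuous homomorphism $j:\widehat W(\mathfrak l)\to\widehat W$. The element $D_{\mathfrak g,\mathfrak l}=D-j(D_{\mathfrak l})$ is $\mathfrak l$-basic, that is, killed by $\iota_x$ and $L_x$ for all $x\in\mathfrak l$. Its square is
$$D_{\mathfrak g,\mathfrak l}^2=\Omega-j(\Omega_{\mathfrak l})+C_{\mathfrak g}-C_{\mathfrak l}+B(\rho,\rho)-B(\rho_{\mathfrak l},\rho_{\mathfrak l}).$$

Our $\rho$ is written $\rho^\sharp$ in [SW].

## 3. Wick's formula

Write $\chi(x,f)$ for $\chi(\xi(x),f)$, and similarly in the second argument. On $E$, define the *right contraction* by $r_xf=-\chi(f,x)\,\iota_xf$. The Leibniz rule and $[\iota_x,\iota_y]=0$ give
$$r_x\xi(y)=B(y,x),\qquad r_x(fg)=f\,r_xg+\chi(g,x)\,(r_xf)\,g,\qquad r_x\iota_y=\iota_yr_x.\tag{3}$$

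Let $w(x)$ be $2$, $1$ or $0$ according as $\deg x$ is positive, zero or negative. Thus $w(x)+w(y)=2$ when $x$ and $y$ have opposite degrees. Put $w_a=w(e_a)$ and $r^a=r_{e^a}$, and define
$$f\circ_kg=\frac1{k!}\sum_{a_1,\dots,a_k}w_{a_1}\cdots w_{a_k}\,(r^{a_k}\cdots r^{a_1}f)\,(\iota_{a_k}\cdots\iota_{a_1}g),\qquad f\star g=\sum_{k\ge0}f\circ_kg.$$

**Lemma.** We have $\hat q(f)\,\hat q(g)=\hat q(f\star g)$ for all $f,g\in E$, and for all $f,g\in\widehat E$ of degree zero.

*Proof.* **Step 1: the inverse of $\hat q$.** Let $u(x)$ act on $E$ by left multiplication, and let $\theta(x)$ act by $\xi(x)+w(x)\iota_x$. Two operators of the second kind have commutator $(w(x)+w(y))B(x,y)=2B(x,y)$, so this makes $E$ a $W$-module.

We claim that $\hat q(f)\cdot1=f$. It suffices to take $f=f_-f_+$ with $f_\pm\in\bigwedge\mathfrak g_\pm$. Since $\mathfrak g_+$ is isotropic, $q(f_+)\cdot1=f_+$. For $x,y\in\mathfrak g_-$, the operator $w(x)\iota_x$ kills $f_+$, and $[w(x)\iota_x,\xi(y)]=B(x,y)$.

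Expand $q(f_-)\cdot f_+$ and move the contractions to the right. Each commutator that arises is $\varepsilon$-symmetric in two adjacent arguments, so the antisymmetrization in $q$ cancels it. Only the term with no contraction survives, and it equals $f_-f_+$. This proves the claim, so $\hat q^{-1}(v)=v\cdot1$ for $v\in W$.

**Step 2: the formula in $E$.** On the vector space $E\otimes E$ put
$$P(f\otimes g)=\sum_aw_a\,r^af\otimes\iota_ag.$$
The sum is finite and $P$ is locally nilpotent. If $m$ denotes multiplication, then $f\star g=m\,e^P(f\otimes g)$.

Let $\xi'_x$ and $\iota'_x$ be left multiplication by $\xi(x)$ and contraction on the first factor. Let $\iota''_x(f\otimes g)=\chi(x,f)f\otimes\iota_xg$. By (3) and (1), $P$ commutes with $\iota'_x$, and
$$P\xi'_x-\xi'_xP=w(x)\,\iota''_x.$$
It also commutes with $\iota_x''$, since $\chi(x,e^a)\chi(x,e_a)=1$. Hence
$$m\,e^P\big(\xi'_x+w(x)\iota'_x\big)=m\big(\xi'_x+w(x)(\iota'_x+\iota''_x)\big)e^P=\big(\xi(x)+w(x)\iota_x\big)\,m\,e^P.$$
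So the map $f\mapsto f\star g$ commutes with the action of $\theta(x)$. By (3) it also commutes with that of $u(x)$. It sends $1$ to $g$. Therefore
$$f\star g=\hat q(f)\cdot g=\hat q(f)\hat q(g)\cdot1,$$
and Step 1 gives the formula.

**Step 3: the completion.** Only indices with $n_a\ge0$ occur in $f\circ_kg$. For these, $\iota_a$ preserves $I_N$, and $r^a$ preserves the right ideal generated by the elements of degree $\le-N$. The two ideals have the same degree-zero part, namely $\sum_{n\ge N}E_{-n}E_n$. So if $f$ and $g$ have degree zero and either lies in $I_N$, every term of $f\star g$ lies in $I_N$. We may therefore pass to the limit term by term. ∎

For $f\in E$ we have
$$\xi(x)\star f=\xi(x)f+w(x)\iota_xf,\qquad f\star\xi(x)=f\xi(x)+(2-w(x))\,r_xf.$$
The lemma and continuity now give, for all $f\in\widehat E$,
$$\iota_x\hat q(f)=\tfrac12[\theta(x),\hat q(f)]=\hat q(\iota_xf).\tag{4}$$

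## 4. Proof of (a): the four terms

Put $\mu(x)=\iota_x\phi$ and $A=\sum_a u^a\xi_a$. By (2), also $A=\sum_a\xi^au_a$. The definitions then give
$$\iota_x\mathcal D=r_x\mathcal D=u(x)+\mu(x),\qquad \iota_x\mu(y)=r_y\mu(x)=\tfrac12\xi([x,y]).\tag{5}$$
Four contractions kill $\mathcal D$, so the lemma gives
$$(D')^2=\hat q\big(\mathcal D\circ_0\mathcal D+\mathcal D\circ_1\mathcal D+\mathcal D\circ_2\mathcal D+\mathcal D\circ_3\mathcal D\big).$$

We record three identities. If $f$ is quadratic in $\xi$, then (1) and (3) give Euler's identity $\sum_a(r^af)\xi_a=2f$. Thus
$$\mu(x)=\tfrac14\sum_a\xi([x,e^a])\,\xi_a=\tfrac14\sum_{a,b}B(x,[e^a,e^b])\,\xi_b\xi_a.\tag{6}$$
By (1), for $F=u$ or $F=\mu$ it follows that
$$\sum_aF(e^a)\,\mu_a=\tfrac14\sum_{a,b}F([e^a,e^b])\,\xi_b\xi_a.\tag{7}$$
Finally, for a bilinear expression $G$, exchanging the names $a,b$ and using $\xi_a\xi_b=-\varepsilon(e_a,e_b)\xi_b\xi_a$ gives
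$$\sum_{a,b}\varepsilon(e^a,e^b)\,G(e^b,e^a)\,\xi_b\xi_a=-\sum_{a,b}G(e^a,e^b)\,\xi_b\xi_a.\tag{8}$$

Write $M=\sum_au^a\mu_a$.

### No contraction

The element $\phi$ is central in $\widehat E$, and both $\phi$ and $A$ are odd of color zero. So $\phi^2=0$ and $A\phi+\phi A=0$. Likewise $\xi_aA=-A\xi_a$. By (8) and (7),
$$\mathcal D\circ_0\mathcal D=A^2=-\sum_{a,b} u^au^b\,\xi_b\xi_a=-\tfrac12\sum_{a,b} u([e^a,e^b])\,\xi_b\xi_a=-2M.$$

### One contraction

Since $\mu^a$ is central, (2) gives
$$\sum_a w_a\,\mu^aF(e_a)=\sum_a(2-w_a)\,F(e^a)\,\mu_a\qquad(F=u\text{ or }\mu).$$
Hence, by (5),
$$\mathcal D\circ_1\mathcal D=\sum_aw_a(u^a+\mu^a)(u_a+\mu_a)=\Omega'+2M+\sum_a\mu^a\mu_a.$$
To see that the last sum vanishes, put
$$Z=\sum_{a,b,c}\xi([[e^a,e^b],e^c])\,\xi_c\xi_b\xi_a,\qquad Z'=\sum_{a,b,c}\xi([e^a,[e^b,e^c]])\,\xi_c\xi_b\xi_a.$$
By (7) and (6), $\sum_a\mu^a\mu_a=Z/16$. The Jacobi identity and one use of (8) give $Z=2Z'$. The identity $[x,[y,z]]=-\varepsilon(x,y)\varepsilon(x,z)[[y,z],x]$ and two uses of (8) give $Z'=-Z$. So $Z=0$, and
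$$\mathcal D\circ_1\mathcal D=\Omega'+2M.$$

### Two contractions

By (5),
$$\mathcal D\circ_2\mathcal D=\tfrac18\sum_{a,b}w_aw_b\,\omega_{ab},\qquad \omega_{ab}=\xi([e^a,e^b])\,\xi([e_b,e_a]).$$
Reversing both brackets shows that $\omega_{ab}=\omega_{ba}$. Exchanging the two factors gives
$$\omega_{ab}=-\varepsilon_a\varepsilon_b\,\xi([e_b,e_a])\,\xi([e^a,e^b]).$$
By (2), applied to both indices, the sum of $\omega_{ab}$ over $n_a=n_b=0$ therefore equals its own negative and vanishes. Consequently
$$\mathcal D\circ_2\mathcal D=\tfrac12\sum_{n_a>0,\ n_b\ge0}\omega_{ab}.\tag{9}$$

This quadratic element has bidegree zero, so it is determined by its contractions $r_y\iota_x$ with $x,y$ of opposite bidegrees. For such $x,y$,
$$r_y\iota_x\,\omega_{ab}=t_{ab}(x,y)-\varepsilon(x,y)\,t_{ab}(y,x),\qquad t_{ab}(x,y)=B(x,[e^a,e^b])\,B([e_b,e_a],y).$$
On the other hand, $\pi_-z=\sum_{n_b\ge0}e^bB(e_b,z)$. So the trace in the definition of $\psi$ is
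$$t(x,y)=\sum_{n_a>0,\ n_b\ge0}B(e^a,[x,e^b])\,B(e_b,[y,e_a])=\sum_{n_a>0,\ n_b\ge0}t_{ab}(x,y).$$
The second equality uses invariance of $B$ and one skew-symmetry in each factor; the resulting coefficient is $\varepsilon(e^a,x)\varepsilon(y,e_a)=1$. Thus $r_y\iota_x$ sends (9) to $\psi(x,y)=r_y\iota_x\psi^\sharp$, and
$$\mathcal D\circ_2\mathcal D=\psi^\sharp.$$

### Three contractions

By (5),
$$\mathcal D\circ_3\mathcal D=\frac1{3!}\cdot\frac14\sum_{a,b,c}w_aw_bw_c\,B([e^a,e^b],e^c)\,B(e_c,[e_b,e_a]).$$
A nonzero term has $n_a,n_b,n_c\ge0$ and $n_a+n_b+n_c=0$. So all three degrees are zero, and all three weights are $1$. By (1) and invariance,
$$\mathcal D\circ_3\mathcal D=\frac1{24}\sum_{n_a=n_b=0}B\big(e^a,[e^b,[e_b,e_a]]\big)=C_{\mathfrak g}.$$

The four terms add up to $\Omega'+\psi^\sharp+C_{\mathfrak g}$. Applying $\hat q$ proves (a). ∎

## 5. Proof of (b), (c) and (d)

**Proof of (b).** Put
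$$J(x)=\tfrac12[\theta(x),D']=u(x)+\hat q(\mu(x)).$$
By (4) and (5), $[J(x),\theta(y)]=2\hat q(r_y\mu(x))=\theta([x,y])$. Also $[J(x),u(y)]=u([x,y])$. Hence $L_x=[J(x),\cdot\,]$ on $\widehat W$.

Since $D'$ is odd of color zero, (a) and (4) give
$$L_xD'=\tfrac12\big[[\theta(x),D'],D'\big]=\tfrac12\big[\theta(x),(D')^2\big]=\hat q(\iota_x\psi^\sharp)=\theta(\Psi x).$$
It follows that $L_x\big((D')^2\big)=[\theta(\Psi x),D']=2J(\Psi x)$. Applying $L_x$ to (a) therefore yields
$$L_x\Omega'-2u(\Psi x)=2\hat q(\mu(\Psi x))-L_x\hat q(\psi^\sharp).$$
The continuous homomorphism $u(y)\mapsto0$, $\theta(y)\mapsto\theta(y)$ kills the left side and fixes the right side. So both sides vanish.

Finally, applying $L_x$ to $J(y)=\frac12[\theta(y),D']$ gives
$$[J(x),J(y)]=J([x,y])+\varepsilon(x,y)B(y,\Psi x)=J([x,y])+\psi(x,y).\tag{10}$$
The Jacobi identity for commutators now gives the cocycle identity
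$$\psi([x,y],z)=\psi(x,[y,z])-\varepsilon(x,y)\psi(y,[x,z]).\qquad∎$$

**Proof of (c).** Put $\delta x=\Psi x+[x,\rho]$. By invariance of $B$, condition 1 says that $\delta=0$. By (b),
$$L_xD=\theta(\delta x),\qquad [u(x),\Omega]=L_x\Omega=2u(\delta x).$$
Since $\Omega$ commutes with every $\theta(x)$, the three conditions are equivalent.

By (a),
$$D^2=(D')^2+2J(\rho)+B(\rho,\rho)=\Omega+\hat q\big(\psi^\sharp+2\mu(\rho)\big)+C_{\mathfrak g}+B(\rho,\rho).$$
By (5), $\iota_x(\psi^\sharp+2\mu(\rho))=\xi(\delta x)$, so this quadratic element vanishes when $\delta=0$. This proves the square formula. In that case $D^2$ is central, and $[D,[D,\cdot\,]]=[D^2,\cdot\,]=0$. ∎

**Proof of (d).** View $\widehat W(\mathfrak l)$ inside $\widehat W$ by the obvious inclusion, which is compatible with $\hat q$. For $x\in\mathfrak l$ put
$$K(x)=\iota_xD=J(x)+B(x,\rho),\qquad K_{\mathfrak l}(x)=\iota_xD_{\mathfrak l}.$$
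By (10) and condition 1, both $K$ and $K_{\mathfrak l}$ preserve brackets. By (6), $K-K_{\mathfrak l}=\gamma$.

Commutation with either $K(x)$ or $K_{\mathfrak l}(x)$ acts on $\widehat W(\mathfrak l)$ as $L_x$. Hence $\gamma(x)$ commutes with $\widehat W(\mathfrak l)$, and
$$[\gamma(x),\gamma(y)]=[K(x),K(y)]-[K_{\mathfrak l}(x),K_{\mathfrak l}(y)]=\gamma([x,y]).$$
So $j$ respects the defining relations of $W(\mathfrak l)$. It preserves the grading, so it maps $I_N$ into the closure of $I_N$ and extends to the completion.

The map $j$ fixes the completed Clifford algebra of $\mathfrak l$, which contains $K_{\mathfrak l}(x)-u(x)$. Therefore $j(K_{\mathfrak l}(x))=K(x)$. Thus, for $x\in\mathfrak l$, the map $j$ intertwines the contractions $\frac12[\theta(x),\cdot\,]$ and the Lie derivatives $[K_{\mathfrak l}(x),\cdot\,]$ and $[K(x),\cdot\,]$. Using (c) for $\mathfrak g$ and $\mathfrak l$, we obtain
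$$\iota_xD_{\mathfrak g,\mathfrak l}=K(x)-j(K_{\mathfrak l}(x))=0,\qquad L_xD_{\mathfrak g,\mathfrak l}=L_xD-j(L_xD_{\mathfrak l})=0.$$

These equations say that $D_{\mathfrak g,\mathfrak l}$ commutes with $j(\theta(x))$ and $j(K_{\mathfrak l}(x))$. The elements $\theta(x)$ and $K_{\mathfrak l}(x)$ generate a dense subalgebra of $\widehat W(\mathfrak l)$, so $[D_{\mathfrak g,\mathfrak l},j(D_{\mathfrak l})]=0$. Both elements are odd of color zero, so this bracket is their anticommutator. Squaring $D=D_{\mathfrak g,\mathfrak l}+j(D_{\mathfrak l})$ gives
$$D_{\mathfrak g,\mathfrak l}^2=D^2-j(D_{\mathfrak l}^2).$$
Substituting the square formula of (c) for $\mathfrak g$ and for $\mathfrak l$ completes the proof. ∎
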